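\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Random walks conditioned to stay in a domain]
{Local probabilities for random walks conditioned to stay in a domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{S_n,\,n\ge0\}$ be a random walk in $\RR^d$ attracted to a strictly
stable law with positive density, and let $\tau_x$ be the exit time of $x+S_n$
from a Lipschitz domain. We prove the Gnedenko and Stone local limit theorems
for the walk conditioned on $\{\tau_x>n\}$, uniformly in both endpoints up to
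the boundary, and we find the asymptotic behavior of $\PP(\tau_x=n)$. For
smooth bounded domains the results hold on the whole domain of attraction and
for every spectral measure. For convex cones with $\EE\tau_0=\infty$ we also
prove a local ratio theorem which needs no domain of attraction.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random vectors in $\RR^d$, and put $S_0:=0$,
$S_n:=X_1+\dots+X_n$. For an open set $D$ let
\[
\tau_x:=\min\{k\ge0:\ x+S_k\notin D\},\qquad q_n(x):=\PP(\tau_x>n),\qquad
\delta(x):=\operatorname{dist}(x,D^c).
\]
A hat marks the same objects for the walk $\{-S_n\}$. We are interested in the
local probabilities $\PP(x+S_n\in y+[0,\Delta)^d\,|\,\tau_x>n)$ and
$\PP(\tau_x=n)$. The points $x$ and $y$ may depend on $n$ and may lie at a
bounded distance from $\partial D$.

For asymptotically stable walks on the half-line these probabilities were found
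by Vatutin and Wachtel \cite{VW} and, for a general starting point, by Doney
\cite{Do}. Their proofs rest on the Wiener--Hopf factorization. This tool also
covers half-spaces \cite{DW24}, but it is not available for general domains.
The theory of walks in cones due to Denisov and Wachtel \cite{DW} requires a
finite variance. For infinite variance, Cygan, Denisov, Palmowski and Wachtel
\cite{CDPW} obtained the tail of $\tau_x$ and a conditional functional limit
theorem. They assume that the cone is circular, the limit law is isotropic, and
$X$ has a density close to the stable one. We shall prove local theorems
without any of these restrictions.

Except in Theorem~\ref{Ratio}, we assume that
\begin{itemize}
\item[(S)] $S_n/c_n$ converges in distribution to $Z_1$, where $Z$ is a strictly
$\alpha$-stable L\'evy process, $0<\alpha\le2$, whose densities $g_t$ are
everywhere positive.
\end{itemize}
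For $d=1$ positivity excludes only monotone limits. The sequence $c_n$ is
regularly varying with index $1/\alpha$, and we take it strictly increasing. Set
$t_n:=c_n^\alpha$, so that $Z_{t_n}$ is the counterpart of $S_n$. Let $T_x$ and
$\hat T_x$ be the exit times of $x+Z$ and $x-Z$ from $D$. Let $g^D_t(x,y)$ be the
continuous transition density of the killed process (see Lemma~\ref{Bulk}).

To describe the domains, fix a finite family $\KK$ of non-empty open convex cones
and numbers $a_0,p>0$. For $\ell\in(0,\infty]$ write $D\in\DD(\ell)$ if
\begin{itemize}
\item[(D1)] for every $z\in\RR^d$ there is $K\in\KK$, called a \emph{cone at $z$},
such that $(w+K)\cap B(z,\ell)\subset D$ for all $w\in D\cap B(z,\ell)$;
\item[(D2)] $\PP(T_x>s^\alpha)$ and $\PP(\hat T_x>s^\alpha)$ are at least
$a_0\min\{1,\delta(x)/s\}^p$ for all $x\in D$ and $0<s<\ell$.
\end{itemize}
Here $B(z,\ell)$ is the open ball. Condition (D1) says that $D$ is Lipschitz on the
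scale $\ell$, and (D2) concerns the limit process only. If $\Omega\in\DD(\ell)$,
then $c_n\Omega\in\DD(\ell c_n)$. Our last assumption is
\begin{itemize}
\item[(M)] either $p<\alpha$, or $\alpha=2$ and $\EE|X|^r<\infty$ for some $r>p$.
\end{itemize}
The first alternative is our main concern. It puts no further restriction on $X$.

Close to a corner the walk may be trapped. Let $R_0$ be the constant, depending
only on $\KK$ and the walk, which is chosen in the proof of Lemma~\ref{Sep}. Fix
$b\in(0,1]$. Call $x\in D$ \emph{free} if, with probability at least $b$, the walk
$x+S$ visits $\{\delta\ge R_0\}$ before it leaves $D$. Call $x$ \emph{co-free} if the
same is true for $x-S$. Every point with $\delta(x)\ge R_0$ has both properties.

In the basic cases all these conditions hold automatically.

\begin{proposition}\label{Ex}
Assume {\rm(S)} and one of the following:
\begin{itemize}
\item[(a)] $\Omega$ is a bounded $C^1$ domain or a half-space;
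\item[(b)] $\Omega$ is a bounded Lipschitz domain or the region above a Lipschitz
graph, $\alpha<2$, and the L\'evy measure of $Z$ has full support.
\end{itemize}
Then $\Omega\in\DD(\ell)$ for some $\KK,a_0,\ell$ and some $p<\alpha$, with
$\ell=\infty$ in the unbounded cases. For some $b>0$ and all large $n$, every point
of $c_n\Omega$ is free and co-free.
\end{proposition}

Further, an open convex cone $D$ belongs to $\DD(\infty)$ as soon as, for one
$e\in D$, both $\PP(T_e>t)$ and $\PP(\hat T_e>t)$ are at least $ct^{-p/\alpha}$ for
$t\ge1$. This follows by scaling, since $x\in(\delta(x)/|e|)e+\overline D$.

From now on (S) and (M) are in force, $\ell\in(0,1]$ is fixed, and the word
\emph{uniformly} always includes uniformity in $D\in\DD(\ell c_n)$. Let
$\mathcal F_n$ be the set of functions $F:\RR^d\to[0,1]$ with Lipschitz constant at
most $1/c_n$. The core of the paper is a conditional limit theorem valid up to
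the boundary.

\begin{theorem}\label{Cond}
As $n\to\infty$, uniformly in free $x$ and $F\in\mathcal F_n$,
\[
\EE[F(x+S_n)\,|\,\tau_x>n]-\EE[F(x+Z_{t_n})\,|\,T_x>t_n]\to0 .
\]
\end{theorem}

The local theorems are expressed through the kernel
\[
\Phi^D_t(x,y):=\frac{g^D_t(x,y)}{\PP(T_x>t)\,\PP(\hat T_y>t)},\qquad x,y\in D .
\]
Note that $\Phi^{c_n\Omega}_{t_n}(x,y)=c_n^{-d}\Phi_1^\Omega(x/c_n,y/c_n)$. We call $X$
\emph{non-lattice} if $|\EE e^{i\langle\xi,X\rangle}|<1$ for all $\xi\ne0$.

\begin{theorem}\label{Stone}
Suppose that $X$ is non-lattice and let $\Delta>0$. Then
\[
\PP(x+S_n\in Q\,|\,\tau_x>n)
=\int_Q\hat q_n(v)\bigl(\Phi^D_{t_n}(x,v)+o(c_n^{-d})\bigr)\,dv
\]
uniformly in free $x$ and in cubes $Q=y+[0,\Delta)^d$ consisting of co-free points.
\end{theorem}

We call $X$ \emph{$a$-lattice} if $X\in a+\ZZ^d$ and the differences of its values
generate $\ZZ^d$. Other lattices reduce to this case by a linear map.

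\begin{theorem}\label{Gned}
Suppose that $X$ is $a$-lattice. Then
\[
\PP(x+S_n=y,\ \tau_x>n)=q_n(x)\,\hat q_n(y)\bigl(\Phi^D_{t_n}(x,y)+o(c_n^{-d})\bigr)
\]
uniformly in free $x$ and co-free $y\in x+na+\ZZ^d$.
\end{theorem}

Thus one formula covers normal and small deviations at both ends of the path.
Everything that depends on the particular walk is contained in $c_n$ and the two
survival probabilities. The next theorem shows that, for $D=c_n\Omega$ with
$\Omega$ connected and for $x,y=O(c_n)$, the remainder is negligible compared with
the main term.

\begin{theorem}\label{Dens}
If $\Omega\in\DD(\ell)$, then $\Phi_1^\Omega$ extends to a bounded uniformly continuous
function on $\overline\Omega\times\overline\Omega$. If $\Omega$ is connected, this function
is strictly positive.
\end{theorem}

Factorizations through survival probabilities are known, as two-sided estimates,
from Varopoulos \cite{Va} and from Bogdan, Grzywny and Ryznar \cite{BGR}. Boundary
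limits of the heat kernel were studied in \cite{ABR} for isotropic stable processes,
and in \cite{Le} for a class of non-symmetric ones satisfying the boundary Harnack
inequality. Theorem~\ref{Dens} allows singular spectral measures. For walks with
finite variance, the closest local theorems are those of \cite{DW,RT,PPD} in cones
and the uniform theorems of Grama and Xiao \cite{GX} on the half-line.

We turn to the exit time.

\begin{theorem}\label{Exit}
Suppose that $X$ is non-lattice or $0$-lattice. Then $T_x$ has a continuous density
$\psi_x$ on $(0,\infty)$ and, uniformly in free $x$,
\[
\PP(\tau_x=n)=\frac{q_n(x)}{n}\left(\frac{t_n\psi_x(t_n)}{\PP(T_x>t_n)}+o(1)\right).
\]
\end{theorem}

Near the vertex of a cone our results take the form familiar from \cite{VW,Do}.

\begin{corollary}\label{Cone}
Let $D\in\DD(\infty)$ be a cone, and fix $x_0$ with $\delta(x_0)\ge R_0$. There are
positive functions $V,\hat V$ such that, uniformly in free $x=o(c_n)$ and co-free
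$y=o(c_n)$,
\[
q_n(x)\sim V(x)q_n(x_0),\qquad \hat q_n(y)\sim\hat V(y)\hat q_n(x_0).
\]
If $X$ is $a$-lattice and $y\in x+na+\ZZ^d$, then in the same range
\[
\PP(x+S_n=y,\ \tau_x>n)\sim\Phi^D_1(0,0)\,V(x)\hat V(y)\,
\frac{q_n(x_0)\hat q_n(x_0)}{c_n^d}.
\]
Under the conditions of Theorem~\ref{Exit}, $n\PP(\tau_x=n)/q_n(x)$ tends to a constant
$\beta=\beta(D,Z)$, and $q_n(x_0)$ is regularly varying with index $-\beta$.
\end{corollary}

Our last result shows that the product structure survives without (S) and (M).
Let $\Gamma\ne\ZZ^d$ be the set of lattice points of a closed convex cone with
non-empty interior, and let $X$ have any distribution on $\ZZ^d$. In this result
$\tau_x$ is the exit time from $\Gamma$, and $p_n(x,y):=\PP(x+S_n=y,\tau_x>n)$. Let
$\{\chi_k\}$ be the random walk, possibly defective, with steps distributed as
$S_{\tau_0}$. Following Ignatiouk-Robert \cite{IR}, put
\[
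H(x):=1+\sum_{k\ge1}\PP(x+\chi_1\in\Gamma,\dots,x+\chi_k\in\Gamma),\qquad x\in\Gamma .
\]

\begin{theorem}\label{Ratio}
Suppose that the killed walk is irreducible and aperiodic on $\Gamma$ and that
$\EE\tau_0=\infty$. Then, for every $x\in\Gamma$,
\[
p_n(x,y_n)\sim H(x)\,p_n(0,y_n)\qquad\text{whenever}\quad p_n(0,y_n)=e^{-o(n)} .
\]
If also $\EE\hat\tau_0=\infty$ and $\limsup_n\PP(S_n=0)^{1/n}=1$, then
$p_n(x,y)\sim H(x)\hat H(y)p_n(0,0)$ for all $x,y\in\Gamma$.
\end{theorem}

The corresponding statement for the tails $\PP(\tau_x>n)$ was proved in \cite{IR}.

\section{Auxiliary results}

\subsection{Notation}
The letters $C,c$ denote positive constants which may change from line to line.
They do not depend on $n$, on $D$, or on the points involved. By (M) we can fix
$p<p_1<r$ such that
\begin{equation}\label{mom}
\sup_n\EE\max_{k\le n}|S_k/c_n|^r<\infty .
\end{equation}
For $r<\alpha$ this follows from the convergence of moments in the stable limit
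theorem \cite{AG} and Etemadi's maximal inequality. For $r>2$ it follows from the
Marcinkiewicz--Zygmund and Doob inequalities.

For $K\in\KK$ fix $e_K$ with $\overline{B(e_K,1)}\subset K$. Let $K$ be a cone at $z$
and $v>0$. As long as all the sets involved lie in the ball from (D1), we have
\begin{equation}\label{geom}
\begin{split}
w\in D,\ 0\le s\le\delta(w)\ &\Longrightarrow\ B(w+ve_K,s+v)\subset D,\\
w\notin D\ &\Longrightarrow\ B(w-ve_K,v)\subset D^c .
\end{split}
\end{equation}
Call $A\subset U$ \emph{$K$-increasing in $U$} if $(A+K)\cap U\subset A$. For such a set,
\begin{equation}\label{thin}
\begin{gathered}
\text{the points within $\eta$ of both $A$ and $U\setminus A$ meet each line}\\
\text{parallel to $e_K$ in a set of diameter at most $2\eta|e_K|$.}
\end{gathered}
\end{equation}
In particular, the $\eta$-neighborhood of $\partial D$ has volume $O(\eta)$ in each unit
ball, uniformly in $D\in\DD(\ell)$.

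\subsection{Some properties of the limit process}
The first lemma is a known support property (compare \cite{Si}). We include a proof.

\begin{lemma}\label{Tube}
We have $\PP(\sup_{t\le1}|Z_t-tv|<\eps)>0$ for all $v\in\RR^d$ and $\eps>0$.
Consequently, given $R$ and $\eps$, for all large $n$ and all $|v|\le Rc_n$,
\[
\PP\bigl(\max_{k\le n}|S_k-kv/n|<\eps c_n\bigr)\ge c(R,\eps)>0 .
\]
\end{lemma}

\begin{proof}
The case $\alpha=2$ is classical. Let $\alpha<2$. The support of the spectral measure
$\sigma$ spans $\RR^d$. Hence $\bar\theta:=\int\theta\,\sigma(d\theta)$ is an interior point of
the convex cone $G$ generated by this support. Write $Z_t=M^\eta_t+J^\eta_t+b_\eta t$,
where $J^\eta$ is the sum of the jumps larger than $\eta$ and $M^\eta$ is a martingale.

We claim that $v-b_\eta\in G$ for small $\eta$. If $\alpha<1$, then $Z_1\in\overline G$, so
$G=\RR^d$. If $\alpha=1$, then $\bar\theta=0$ by strict stability, and again $G=\RR^d$. If
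$\alpha>1$, then $-b_\eta$ is a multiple of $\bar\theta$ with a coefficient tending to
$+\infty$.

So $v-b_\eta$ is a non-negative combination of at most $d$ points
$\theta_i\in\operatorname{supp}\sigma$. By making jumps close to $2\eta\theta_i$ at suitable
times, $J^\eta_t$ stays within $3d\eta$ of $t(v-b_\eta)$ on $[0,1]$ with positive
probability. The process $M^\eta$ is independent of $J^\eta$, and
$\sup_{t\le 1}|M_t^\eta|\to0$ in probability. This proves the first claim. The second
follows from Skorokhod's functional limit theorem and compactness.
\end{proof}

We say that a path \emph{$\eps$-grazes} if it always stays within $\eps$ of $D$ and at some
time comes within $\eps$ of $D^c$.

\begin{lemma}\label{Graze}
Uniformly in $D\in\DD(\ell)$, $x\in\RR^d$ and $t\ge t_0>0$,
\[
\lim_{\eps\to0}\PP\bigl((x+Z_s)_{s\le1}\ \eps\text{-grazes}\bigr)=0,\qquad
\lim_{s\to0}\PP(t<T_x\le t+s)=0 .
\]
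Further, let $\eps_n\to0$ and $t\sim t_n$. Uniformly in $D\in\DD(\ell c_n)$, $x\in\RR^d$
and $F\in\mathcal F_n$,
\begin{gather}
\PP\bigl((x+S_k)_{k\le n}\ \eps_nc_n\text{-grazes}\bigr)
+\PP\bigl(0<\delta(x+S_n)\le\eps_nc_n\bigr)\to0,\label{gr}\\
\EE[F(x+S_n);\tau_x>n]-\EE[F(x+Z_t);T_x>t]\to0 .\label{ip}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{thin} and the absolute continuity of $Z_{t_0}$,
\begin{equation}\label{nb}
\PP(\operatorname{dist}(x+Z_t,\partial D)\le\eta)\to0\quad\text{as }\eta\to0
\end{equation}
uniformly. Since $Z$ moves little in a short time, the second relation follows.

The probability $\PP(Z_u\in-K)$ is positive and does not depend on $u$. By
Blumenthal's law, $Z$ visits $-K$ at arbitrarily small times. Thus, for fixed $s$,
with probability tending to one as $\eps\to0$ there is $u\le s$ such that
$B(Z_u,3\eps)\subset(-K)\cap B(0,\ell/2)$. Apply this at the first time when $x+Z$ is
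within $\eps$ of a point $w\notin D$, with $K$ a cone at $w$. By (D1) the process then
leaves the $\eps$-neighborhood of $D$ within time $s$. A grazing path can do so only
after time $1$. Hence the probability of grazing is at most
\[
o(1)+\PP\bigl(\sup_{u\le s}|Z_u|>\eta\bigr)
+\PP\bigl(\operatorname{dist}(x+Z_1,\partial D)\le\eta+\eps\bigr).
\]
Let $\eps$, $s$ and $\eta$ tend to zero in this order.

By the functional limit theorem we can couple $(S_k)_{k\le n}$ and $(Z_s)_{s\le t}$ so
that their endpoints, and their ranges in the Hausdorff metric, are at distance
$o(c_n)$ in probability. If two such close paths are given and only one survives,
then both graze. This gives \eqref{ip} and, together with \eqref{nb}, also \eqref{gr}.
\end{proof}

We shall need a version of Helly's selection theorem.

\begin{lemma}\label{Helly}
Let $\varphi_n$ be locally uniformly bounded Borel functions on an open convex set
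$U$. Assume that $\varphi_n(w)\le\varphi_n(w')+o(1)$ uniformly in $w,w'\in U$ with
$w'-w\in K$. Then there are a subsequence and a function $\varphi$ such that, for almost
every $w$, we have $\varphi_n(w_n)\to\varphi(w)$ whenever $w_n\to w$. In particular,
$\int\varphi_n\,d\mu_n\to\int\varphi\,d\mu$ if the finite measures $\mu_n$ converge weakly on
$U$ to an absolutely continuous $\mu$ and the $\varphi_n$ are uniformly
$\mu_n$-integrable.
\end{lemma}

\begin{proof}
Choose a subsequence converging on a countable dense set. Let $\varphi^-(w)$ be the
supremum of the limits at its points in $w-K$, and $\varphi^+(w)$ the infimum of the
limits at its points in $w+K$. All limit points of $\varphi_n(w_n)$ lie in
$[\varphi^-(w),\varphi^+(w)]$. Since $\varphi^+(w)\le\varphi^-(w+se_K)$ for $s>0$, we have
$\varphi^-=\varphi^+$ at all but countably many points of each line parallel to $e_K$.
\end{proof}

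\begin{proof}[Proof of Proposition~\ref{Ex}]
(a) Let $|u|=1$ and $Y:=\langle u,Z\rangle$. Then $\rho:=\PP(Y_1>0)\in(0,1)$ and
$\PP(\inf_{s\le t}Y_s>-1)\sim ct^{\rho-1}$, see \cite[Proposition VIII.2]{Be}. By the
Harris inequality, adding the condition $Y_t>t^{1/\alpha}$ costs at most a constant
factor. Circular cones with axis $u$ increase to a half-space. Hence there are
$L>1$, $p<\alpha$, $M<\infty$ and such a cone $K_u$ for which
\[
\PP\bigl(u+Z_t\in K_u,\ |Z_t|\le M\text{ for }t\le L^\alpha;\
Z_{L^\alpha}\in Lu+K_u\bigr)\ge L^{-p}.
\]
Concatenate copies of this event scaled by $h,hL,\dots,hL^{k-1}$. With probability
at least $L^{-kp}$ we get $hu+Z_t\in K_u$ and $|Z_t|\le ChL^k$ for all
$t\le(hL^k)^\alpha$. Suppose that $K_u$ is a cone at $x$ and take
$h=\min\{\delta(x),s\}/2$, so that $x-hu\in\Omega$. We obtain the bound (D2) for $T_x$
when $s$ is at most a fixed multiple of the radius in (D1).

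Enlarge $K_u$ so that it also serves for $-Z$ and so that $\PP(\pm X\in K_u)>0$. A
$C^1$ domain is $K_u$-increasing near a boundary point with inner normal $u$. By
compactness, (D1) and (D2) hold with finitely many cones. For a half-space one cone
works on all scales.

(b) Condition (D1) is clear. Let $s$ be at most a small multiple of its radius, and
put $t=s^\alpha$. Let $\sigma$ be the entrance time of $x+Z$ into $\{\delta\ge s\}$, and
$\pi:=\PP(\sigma\le t,\sigma<T_x)$. By \eqref{geom}, from every point of $\Omega$ the process
jumps into $\{\delta\ge s\}$ at rate at least $c/t$. Therefore
$t\pi\ge c\,\EE[t\wedge T_x\wedge\sigma]$. Also $\PP(T_x>t)\ge c\pi$ by Lemma~\ref{Tube}, and
\[
W(t):=\EE[t\wedge T_x]\le\EE[t\wedge T_x\wedge\sigma]+t\pi .
\]
So $tW'(t)=t\PP(T_x>t)\ge\gamma W(t)$ for some $\gamma\in(0,1)$, where $W'$ is the right
derivative. Since $W(\delta(x)^\alpha)\ge c\,\delta(x)^\alpha$, integration gives (D2) with
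$p=\alpha(1-\gamma)$. The same argument applies to $-Z$. Full support also yields
$\PP(\pm X\in K)>0$.

In both cases a bounded number of steps in a fixed compact subset of $K$ takes the
walk to $\{\delta\ge R_0\}$. Hence all points are free and co-free.
\end{proof}

\subsection{Estimates for survival probabilities}
In this subsection $n$ is large, $D\in\DD(\ell c_n)$, and $x$ is free. Since
$\DD(\ell c_n)\subset\DD(\ell c_m)$, each estimate also applies at every large $m\le n$. The
first one follows the scheme of Lawler's separation lemma \cite{La}.

\begin{lemma}\label{Sep}
There is $\theta>0$ such that
\[
\PP\bigl(\tau_x>n,\ \delta(x+S_n)\ge\theta c_n\bigr)\ge c\,q_{[n/2]}(x).
\]
Moreover, $q_k(x)\ge c(k)>0$ for each fixed $k$.
\end{lemma}

\begin{proof}
Put $s_j:=c_{2^j}$. For a small $\eps$ define $J$ by $2^J\le\eps n<2^{J+1}$. By
\eqref{geom} and Lemma~\ref{Tube} there are $j_0$ and $\kappa\in(0,1)$, depending only on
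$\KK$ and the walk, such that for $j_0\le j\le J$:
\begin{itemize}
\item[(i)] if $\delta(z)<s_j$, then $\PP(z+S_{2^j}\notin D)\ge\kappa$;
\item[(ii)] if $\delta(z)\ge s_j$, then with probability at least $\kappa$ the walk $z+S$
visits $\{\delta\ge s_{j+1}\}$ before leaving $D$.
\end{itemize}
We choose $j_0$ to serve for $-S$ as well, and set $R_0:=s_{j_0}$. Decreasing $\kappa$,
assume that $\kappa\le b$.

For $j\ge j_0$ let $\sigma_j$ be the first time when $\delta(x+S_k)\ge s_j$, and let
$\sigma_{j_0-1}:=0$. Put $\pi_j:=\PP(\sigma_j<\tau_x)$. By (ii) and since $x$ is free,
$\pi_j\ge\kappa\pi_{j-1}$ for $j_0\le j\le J$. If $\sigma_J\wedge\tau_x>n/2$, then for some
$j=J-i\ge j_0$,
\[
\sigma_j\wedge\tau_x-\sigma_{j-1}\wedge\tau_x>2^{-i/2}n/8 .
\]
Applying (i) on consecutive blocks of $2^j$ steps, we get
\[
\PP(\sigma_J\wedge\tau_x>n/2)\le
\pi_J\sum_{i\ge0}\kappa^{-i-1}(1-\kappa)^{2^{i/2}/(8\eps)-1}\le\frac{\pi_J}2
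\]
if $\eps$ is fixed small enough. Hence $\pi':=\PP(\sigma_J\le n/2,\sigma_J<\tau_x)\ge\pi_J/2$
and $q_{[n/2]}(x)\le\pi'+\pi_J/2\le2\pi'$. With probability at least $c$ the walk stays
within $s_J/2$ of $x+S_{\sigma_J}$ during the $n$ steps after $\sigma_J$. As $s_J\ge c\,c_n$,
the first claim follows. We have also shown that $q_n(x)\ge c\kappa^{J-j_0+1}$. Using
this with a fixed large value of $n$ gives the second claim.
\end{proof}

Let $\zeta(s):=\min\{k:\ |S_k|>s\}$.

\begin{lemma}\label{Doub}
For $1\le k\le m\le n$ and $s>0$,
\begin{gather}
q_k(x)\le C(c_m/c_k)^{p_1}q_m(x),\label{db}\\
\PP(\zeta(s)\le m\wedge\tau_x)\le C(c_m/s)^r q_m(x).\label{loc}
\end{gather}
\end{lemma}

\begin{proof}
Let $L$ be an integer, $k\ge k_0(L)$ and $c_{Lk}<\ell c_n$. By Lemma~\ref{Sep},
\eqref{ip} and (D2),
\[
q_{Lk}(x)\ge c\,q_k(x)\inf_{\delta(z)\ge\theta c_k}q_{Lk}(z)\ge c\,(c_k/c_{Lk})^p q_k(x),
\]
with $c$ independent of $L$. For large $L$ the right-hand side is at least
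$(c_k/c_{Lk})^{p_1}q_k(x)$. Iterating, and using Lemma~\ref{Sep} for the bounded number
of remaining dyadic scales, we obtain \eqref{db}.

Choose $\eta>0$ with $(1-\eta)r>p_1$. For $2^i\le m$ put $w_i:=c\,(c_{2^i}/c_m)^\eta$, with
$c$ so small that $\sum w_i\le1$. On the event in \eqref{loc} there is such an $i$ for
which $\tau_x>2^i-1$ and the walk moves by more than $w_is$ during the next $2^i$ steps.
By \eqref{mom} and \eqref{db}, the probability is at most
\[
C\sum_iq_{2^i-1}(x)\Bigl(\frac{c_{2^i}}{w_is}\Bigr)^r\le
C\Bigl(\frac{c_m}s\Bigr)^rq_m(x)\sum_i\Bigl(\frac{c_{2^i}}{c_m}\Bigr)^{(1-\eta)r-p_1},
\]
and the last sum is bounded.
\end{proof}

\begin{lemma}\label{Aim}
There are $\Lambda\ge4$ and $\eps_0>0$ with the following property. Let $\eta\in(0,1]$ and
$m_0(\eta)\le m\le\eps_0n$. Let $|x-z|<c_m$, let $K$ be a cone at $z$, and put
$z^*:=z+\Lambda c_me_K$. Then
\[
\PP\bigl(\tau_x>m,\ |x+S_m-z^*|<\eta c_m\bigr)\ge c(\eta)\,q_m(x).
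\]
\end{lemma}

\begin{proof}
Let $k=[m/2]$. By Lemma~\ref{Sep} and \eqref{loc} we can choose $\Lambda$ so that, with
probability at least $c\,q_m(x)$, the walk survives up to time $k$ and is then at a point
$w$ with $\delta(w)\ge\theta c_k$ and $|w-z|<\Lambda c_m$. In that case $z^*-w\in K$. If $\eps_0$
is small, (D1) shows that the $\theta c_k$-neighborhood of the segment $[w,z^*]$ lies in
$D$. It remains to apply Lemma~\ref{Tube}.
\end{proof}

The next estimate replaces the Harnack inequality, which is not available here.

\begin{lemma}\label{Grow}
For $1\le m\le n$ and $N\ge n/4$,
\begin{equation}\label{ex}
\PP\bigl(\tau_w>N\text{ for some }w\in B(x,c_m)\bigr)\le C\,\frac{q_n(x)}{q_m(x)} .
\end{equation}
Consequently, for all $w\in\RR^d$,
\begin{equation}\label{gw}
q_N(w)\le C\Bigl(1+\frac{|w-x|}{c_m}\Bigr)^{p_1}\frac{q_n(x)}{q_m(x)} .
\end{equation}
\end{lemma}

\begin{proof}
We may take $N\le n$. By \eqref{db} it suffices to prove \eqref{ex} for large
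$m\le\eps_0n$. Use Lemma~\ref{Aim} with $z=x$ and $\eta=1$. By the Markov property there
is $v\in B(z^*,c_m)$ with $q_n(x)\ge c\,q_m(x)q_n(v)$. This point is free, and $v-w\in K$
for all $w\in B(x,c_m)$. By (D1), before time $\zeta(\ell c_n/2)$ the walk $v+S$ is in $D$
whenever $w+S$ is. So the left-hand side of \eqref{ex} is at most
\[
q_N(v)+\PP\bigl(\zeta(\ell c_n/2)\le n\wedge\tau_v\bigr)\le Cq_n(v),
\]
which proves \eqref{ex}. To get \eqref{gw}, apply \eqref{ex} with the least $k\ge m$ such
that $c_k>|w-x|$, and then use \eqref{db}. If this $k$ exceeds $n$, the right-hand side of
\eqref{gw} is at least $1$ by \eqref{db}.
\end{proof}

\begin{lemma}\label{Mon}
Let $K$ be a cone at $z$, and let $w,w'$ be within $o(c_n)$ of $z$. If $w'$ is free and
$w'-w\in K$, then $\PP(\tau_{w'}\le n<\tau_w)=o(q_n(w'))$ uniformly.
\end{lemma}

\begin{proof}
Put $k=[\eps n]$. If $\tau_{w'}\le k<\tau_w$, then $\zeta(\ell c_n/2)\le k\wedge\tau_{w'}$. By
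Lemma~\ref{Doub} this has probability at most $C(c_k/c_n)^{r-p_1}q_n(w')$. If
$k<\tau_{w'}\le n<\tau_w$, then the path after time $k$ is $o(c_n)$-grazing. By \eqref{gr}
and \eqref{db} this has probability $o(q_k(w'))=o(q_n(w'))$. Now let $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{Cond}}

Put $u_n(x):=\EE[F(x+S_n)\,|\,\tau_x>n]$ and
\[
\omega(\eps):=\limsup_{n\to\infty}\ \sup|u_n(x)-u_n(x')|,
\]
where the supremum is over $D\in\DD(\ell c_n)$, $F\in\mathcal F_n$ and free $x,x'$ with
$|x-x'|\le\eps c_n$. The main step is a reduction of oscillation, in the spirit of
proofs of the boundary Harnack principle (see, for instance, \cite{Bo}).

\begin{lemma}\label{Osc}
$\Theta:=\lim_{\eps\downarrow0}\omega(\eps)=0$.
\end{lemma}

\begin{proof}
Along a sequence $n\to\infty$ choose $D$, $F$ and free $x,x'$ such that $|x-x'|=o(c_n)$ and
$u_n(x)-u_n(x')\to\Theta$. We pass to subsequences without further mention. In
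particular, one and the same $K$ is a cone at $x$ for all $n$. Choose $m\to\infty$ with
$m=o(n)$ and $|x-x'|<c_m$. Set
\begin{gather*}
f(w):=\EE[F(w+S_{n-2m});\tau_w>n-2m],\qquad h(w):=q_{n-2m}(w),\\
\gamma(w):=q_n(w)/q_m(w),\qquad\gamma:=\gamma(x),\qquad
z^*:=x+\Lambda c_me_K,\qquad U:=B(z^*,3c_m).
\end{gather*}
By \eqref{geom}, $\delta\ge c_m$ on $U$.

\emph{Step 1: the size of $h$.} For every free $v$, \eqref{gw} gives
\begin{equation}\label{hb}
h(w)\le C\gamma(v)\bigl(1+|w-v|/c_m\bigr)^{p_1},\qquad w\in\RR^d .
\end{equation}
Let $v,v'$ be free points at distance $O(c_m)$. By \eqref{hb} and \eqref{loc},
\[
q_n(v')=\EE[h(v'+S_{2m});\tau_{v'}>2m]\le C\gamma(v)q_m(v').
\]
So $\gamma(x')$ and the values $\gamma(w)$, $w\in U$, are comparable with $\gamma$. On $U$ we
have $q_m\ge c$ by Lemma~\ref{Tube}, and $h\ge q_n$. Therefore
\begin{equation}\label{hU}
c\gamma\le h\le C\gamma\quad\text{on }U .
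\end{equation}

\emph{Step 2: the position at time $2m$.} Let
\[
W:=\{w:\ |w-x|\le\sqrt{c_mc_n},\ \delta(w)\ge R_0\}\supset U,
\]
and let $u^-$ and $u^+$ be the infimum and the supremum of $f/h$ over $W$. The points of
$W$ are free and its diameter is $o(c_n)$. Hence
\begin{equation}\label{osc}
\Theta':=\lim(u^+-u^-)\le\Theta .
\end{equation}
Let $v\in\{x,x'\}$. Given $\tau_v>2m$, the variables $h(v+S_{2m})/\gamma$ are uniformly
integrable, by \eqref{hb}, \eqref{loc} and $p_1<r$. Further,
$\PP(v+S_{2m}\notin W\,|\,\tau_v>2m)\to0$. This follows from \eqref{loc}, \eqref{db} and
the second term in \eqref{gr}, applied after time $m$. Consequently,
\begin{equation}\label{out}
\EE[h(v+S_{2m});\tau_v>2m,\ v+S_{2m}\notin W]=o(q_n(v)).
\end{equation}

\emph{Step 3: a common part.} Fix $\varrho\in(0,1)$ which is not an atom of
$\sup_{t\le1}|Z_t|$. The measures
$\nu_m:=\PP(S_m/c_m\in\cdot\,;\ \max_{k\le m}|S_k|<\varrho c_m)$ converge weakly to an
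absolutely continuous measure $\nu$ of mass $|\nu|>0$. Fix $\eta\in(0,1)$ so small that
translating $\nu$ by a vector of length at most $\eta$ changes its density by at most
$|\nu|/4$ in $L^1$.

For $v\in\{x,x'\}$ let $\mu^v_m$ be the law of $(v+S_m-z^*)/c_m$ given the event
$\{\tau_v>m,\ |v+S_m-z^*|<\eta c_m\}$. By Lemma~\ref{Aim} this event has probability at
least $c\,q_m(v)$. The laws $\mu_m^x$ and $\mu_m^{x'}$ converge to probability measures
$\mu$ and $\mu'$ on the closed ball of radius $\eta$. By the choice of $\eta$, the measure
$(\mu*\nu)\wedge(\mu'*\nu)$ has mass at least $|\nu|/2$.

The functions $u^+h-f$ and $f-u^-h$ are non-negative on $W$ and bounded by $h$ in
absolute value everywhere. For $|w|<3$ put
\[
\phi^+_n(w):=\frac{(u^+h-f)(z^*+c_mw)}{\gamma},\qquad
\phi^-_n(w):=\frac{(f-u^-h)(z^*+c_mw)}{\gamma}.
\]
Apply the Markov property at time $2m$ and discard the complement of $W$ by
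\eqref{out}. Then keep only the paths which realize the event above and move by less
than $\varrho c_m$ during the next $m$ steps. Such paths remain in $U$. Since
$q_n(v)\le C\gamma q_m(v)$, we obtain
\begin{equation}\label{two}
\begin{split}
u^+-u_n(x)&\ge c\int\phi^+_n\,d(\mu^x_m*\nu_m)-o(1),\\
u_n(x')-u^-&\ge c\int\phi^-_n\,d(\mu^{x'}_m*\nu_m)-o(1).
\end{split}
\end{equation}

\emph{Step 4: passage to the limit.} By Lemma~\ref{Mon}, \eqref{hU} and the Lipschitz
property of $F$, the rescaled restrictions of $f/\gamma$ and $h/\gamma$ to $U$ satisfy the
conditions of Lemma~\ref{Helly}. So $\phi_n^\pm$ converge, in the sense of that lemma, to
functions $\phi^\pm\ge0$. By \eqref{hU}, $\phi^++\phi^-\ge c\,\Theta'$ almost everywhere.
Adding the inequalities \eqref{two} and passing to the limit, we get
\[
\Theta'-\Theta\ge c\int(\phi^++\phi^-)\,d\bigl((\mu*\nu)\wedge(\mu'*\nu)\bigr)\ge c\,\Theta' .
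\]
In view of \eqref{osc} this forces $\Theta'=0$, and then $\Theta=0$.
\end{proof}

Fix $\Omega\in\DD(\ell)$ and $v,v'\in\Omega$, and take $D=c_n\Omega$, $x=c_nv$, $x'=c_nv'$. By
\eqref{ip}, every $1$-Lipschitz function $F$ with values in $[0,1]$ satisfies
\begin{equation}\label{mod}
\bigl|\EE[F(v+Z_1)\,|\,T_v>1]-\EE[F(v'+Z_1)\,|\,T_{v'}>1]\bigr|\le\omega(|v-v'|),
\end{equation}
where the exit times refer to $\Omega$.

Now let $x$ be free, let $K$ be a cone at $x$, and put $x':=x+\eps c_ne_K$ with $\eps$ small.
Then $\delta(x')\ge\eps c_n$, so the survival probabilities from $x'$ are at least $c(\eps)$.
Hence the statement of the theorem holds at $x'$ by \eqref{ip}. By the definition of
$\omega$ and by \eqref{mod}, replacing $x'$ by $x$ changes each of the two conditional
expectations by at most $\omega(\eps|e_K|)+o(1)$. Letting $\eps\to0$ proves
Theorem~\ref{Cond}.

By approximation, Theorem~\ref{Cond} extends to families of functions which are
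uniformly bounded and equicontinuous on the scale $c_n$. Let $m=[n/3]$. By
Lemma~\ref{Graze}, $q_{n-m}(z)=\PP(T_z>t_n-t_m)+o(1)$, and the probabilities on the right
form such a family. Therefore, uniformly in free $x$,
\begin{equation}\label{rat}
c\le\frac{q_n(x)}{q_m(x)}=\frac{\PP(T_x>t_n)}{\PP(T_x>t_m)}+o(1).
\end{equation}

\section{Probabilities of normal deviations}

Let $I=[0,\Delta)^d$, where $\Delta=1$ in the lattice case. The local limit theorems of
Rva\v{c}eva \cite{Rv} and Stone \cite{St} state that, uniformly in $w\in\RR^d$,
\begin{equation}\label{llt}
\PP(S_n\in w+I)=\Delta^dg_{t_n}(w)+o(c_n^{-d}).
\end{equation}
In the non-lattice case let $\lambda$ be Lebesgue measure. In the lattice case let $\lambda$
be the counting measure on the coset of $\ZZ^d$ in which the walk lies at the time
considered. Call $A\subset w+I$ \emph{simple} if it is the intersection of $w+I$ with
finitely many translates of $D$, or a difference of two such sets.

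\begin{lemma}\label{Bulk}
The killed process has densities $g^D_t(z,w)$ which, for $D\in\DD(\ell)$, are uniformly
bounded and uniformly equicontinuous in $z,w\in\RR^d$ and in $t$ from a compact subset
of $(0,\infty)$. If $X$ is non-lattice or $a$-lattice, then, uniformly in
$D\in\DD(\ell c_n)$, in $z,w\in\RR^d$ and in simple $A\subset w+I$,
\begin{equation}\label{bulk}
\PP(z+S_n\in A,\ \tau_z>n)=\lambda(A)\,g^D_{t_n}(z,w)+o(c_n^{-d}).
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
g^{D,\eps}_t(z,w):=\EE\bigl[g_{\eps t}(w-z-Z_{(1-\eps)t});\,T_z>(1-\eps)t\bigr]\le\sup g_t .
\]
For fixed $\eps$ these functions are equicontinuous by Lemma~\ref{Graze}. Let
$m=[\eps n]$. By \eqref{llt} and \eqref{ip},
\[
\PP(z+S_n\in w+I,\ \tau_z>n-m)=\Delta^dg^{D,\eps}_{t_n}(z,w)+o(c_n^{-d}).
\]
Set $S'_k:=S_n-S_{n-k}$, and suppose that $z+S_n\in w+I$ and $n-m<\tau_z\le n$. Then either
$\max_{k\le m}|S'_k|>\eta c_n$, or the path $(w-S'_k)_{k\le n/2}$ is $3\eta c_n$-grazing. This
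alternative depends only on the last $[n/2]$ steps. By Lemma~\ref{Graze} its probability
is uniformly small if we choose first $\eta$ and then $\eps$ small. Given these steps,
$z+S_n\in w+I$ has probability at most $C\Delta^dc_n^{-d}$. Thus
\[
\PP(z+S_n\in w+I,\ n-m<\tau_z\le n)\le\Delta^dc_n^{-d}\bigl(\omega_1(\eps)+o(1)\bigr),
\qquad\omega_1(0+)=0 .
\]
The same argument applies to $Z$, with arbitrarily small cubes. It shows that
$g^{D,\eps}_t$ converges uniformly, as $\eps\to0$, to a density $g^D_t$ of the killed
process. This proves the first claim, and also \eqref{bulk} for $A=w+I$. Nothing more is
needed in the lattice case.

In the non-lattice case group the translates of $D$ according to their cone at $w$.
For large $n$, a simple set is then a Boolean combination of at most $2|\KK|$ sets,
each $K$-increasing in $w+I$ for some $K\in\KK$. Cut $w+I$ into $N^d$ equal cubes. By
\eqref{thin}, those meeting both $A$ and its complement have total volume $O(1/N)$.
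Apply the result for cubes and let $N\to\infty$.
\end{proof}

Hunt's switching identity \cite[Theorem II.5]{Be} and continuity give
$g^D_t(z,w)=\hat g^D_t(w,z)$. Hence, with $Z'$ an independent copy of $Z$,
\begin{equation}\label{ck}
g^D_{s+2t}(x,y)=\EE\bigl[g^D_s(x+Z_t,\,y-Z'_t);\ T_x>t,\ \hat T_y>t\bigr],
\end{equation}
where $\hat T_y$ refers to $Z'$.

\section{Probabilities of small deviations}

\subsection{Proofs of Theorems \ref{Stone} and \ref{Gned}}
In the lattice case put $Q:=\{y\}$. Let $m=[n/3]$, $s=t_n-2t_m\sim t_{n-2m}$ and
$S'_k=S_n-S_{n-k}$. Let $\hat\tau_v$ refer to $S'$, and set $A:=\{v\in Q:\ \hat\tau_v>m\}$. Then
\[
\{x+S_n\in Q,\ \tau_x>n\}=\{x+S_{n-m}\in A-S'_m,\ \tau_x>n-m\}.
\]
Condition on the first $m$ and the last $m$ steps. By Lemma~\ref{Bulk}, on $\{\tau_x>m\}$
the conditional probability of this event equals
\[
\int_Ag^D_s(x+S_m,\,v-S'_m)\,\lambda(dv)+o(c_n^{-d})\,\mathrm I\{A\ne\emptyset\}.
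\]
Apply \eqref{ex} to $-S$ and to a ball of fixed radius. Together with
Lemma~\ref{Sep} it gives $\PP(A\ne\emptyset)\le C\hat q_n(v)$ for every $v\in Q$. Therefore
\[
\PP(x+S_n\in Q,\ \tau_x>n)
=q_m(x)\int_Q\hat q_m(v)\bigl(G(v)+o(c_n^{-d})\bigr)\lambda(dv),
\]
where
\[
G(v):=\EE\bigl[g^D_s(x+S_m,v-S'_m)\,\big|\,\tau_x>m,\ \hat\tau_v>m\bigr]\le Cc_n^{-d}.
\]
The functions $c_n^dg^D_s$ are bounded and equicontinuous on the scale $c_n$. Apply
Theorem~\ref{Cond} to $S$ and to $-S'$, and use \eqref{ck}. We get
\[
G(v)=\frac{g^D_{t_n}(x,v)}{\PP(T_x>t_m)\,\PP(\hat T_v>t_m)}+o(c_n^{-d}).
\]
By \eqref{rat} and its dual we may replace $m$ by $n$ simultaneously in the four
survival probabilities. Both theorems are proved.

\subsection{Proof of Theorem \ref{Dens}}
By \eqref{ck},
\begin{equation}\label{phi}
\Phi^\Omega_1(u,v)=
\frac{\EE[g^\Omega_{1/3}(u+Z_{1/3},v-Z'_{1/3})\,|\,T_u>1/3,\ \hat T_v>1/3]}
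{\PP(T_u>1\,|\,T_u>1/3)\,\PP(\hat T_v>1\,|\,\hat T_v>1/3)} .
\end{equation}
The denominator is bounded away from zero by \eqref{rat}. The numerator and the
denominator are bounded and uniformly continuous by \eqref{mod}, scaling, and
Lemmas~\ref{Graze} and~\ref{Bulk}. This proves the first claim.

Let $\Omega$ be connected and $z,w\in\Omega$. By Lemma~\ref{Tube} the open sets
$\{g^\Omega_t(z,\cdot)>0\}$ and $\{g^\Omega_t(\cdot,w)>0\}$ are dense in $\Omega$. So they intersect,
and $g^\Omega_{2t}(z,w)>0$. Next, pass to the limit in Lemma~\ref{Sep} and \eqref{loc}. For
$u,v$ in a bounded set, the two conditional laws in the numerator of \eqref{phi} give
mass at least $c$ to a fixed compact subset of $\Omega$. Hence $\Phi_1^\Omega$ is bounded away
from zero on bounded sets.

\section{Proof of Theorem \ref{Exit}}

In this section $I=[0,1)^d$.

\begin{lemma}\label{Far}
As $R\to\infty$,
\[
\eps_R:=\limsup_{n\to\infty}\sum_{w\in\ZZ^d,\,|w|>Rc_n}\
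\max_{n/2\le k\le2n}\PP(S_k\in w+I)\to0 .
\]
\end{lemma}

\begin{proof}
The measures $\pi_n:=2n\PP(X\in\cdot\,,|X|>c_n)$ have bounded mass and are tight on the scale
$c_n$. The same is then true of $\Pi_n:=\sum_{j\ge0}\pi_n^{*j}/j!$. Let $\tilde S$ be the walk
whose steps are conditioned on $|X|\le c_n$. Up to time $2n$ its law is at most $C$ times
that of $S$. So $\max_{k\le2n}|\tilde S_k|/c_n$ is tight. As the steps are at most $c_n$, the
strong Markov property shows that this variable has uniformly exponential tails.

If $\tilde S_k\in w+I$, then one of the two halves of this sum has norm at least
$(|w|-\sqrt d)/2$. Applying \eqref{llt} to the other half, we get
\[
\PP(\tilde S_k\in w+I)\le Cc_n^{-d}e^{-c|w|/c_n},\qquad n/4\le k\le2n .
\]
Decompose $S_k$ according to the number $j$ of steps larger than $c_n$. The terms with
$j>n/4$ have total mass $o(1)$, even after summation over $k\le 2n$. For $n/2\le k\le2n$
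the other terms contribute to $\PP(S_k\in w+I)$ at most
$Cc_n^{-d}\int e^{-c|w-v|/c_n}\,\Pi_n(dv)$. Summation over $w$ completes the proof.
\end{proof}

We first show that $\PP(\tau_z=n)$ changes slowly with $n$. By translation take $z=0$. Let
$\tau'_v$ be the exit times for an independent copy $S'$ of $S$, and put
\[
A_{m,w}:=\{v\in w+I:\ \tau'_v=m\},\qquad m\ge1,\ w\in\ZZ^d .
\]
These sets are simple, and $\sum_m\lambda(A_{m,w})\le1$. The measure $\lambda$ does not depend on
time, because $a=0$ in the lattice case.

If $A_{m,w}\ne\emptyset$, then $w+I+S'_m$ meets $D^c$. By \eqref{geom} and Lemma~\ref{Tube} there
is a fixed $k_0$ such that, with conditional probability at least $c$, the whole cube
$w+I+S'_{m+k_0}$ lies in $D^c$. In that case the last $l$ with $A_{l,w}\ne\emptyset$ belongs to
$[m,m+k_0]$. Hence
\begin{equation}\label{cnt}
\sum_{m\ge1}\PP(A_{m,w}\ne\emptyset)\le C .
\end{equation}

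Let $n\le n'\le2n$ and $M=[n/2]$. For every $1\le m\le M$,
\[
\PP(\tau_0=n')=\sum_w\PP(S_{n'-m}\in A_{m,w},\ \tau_0>n'-m).
\]
Sum this identity over $m$. By Lemmas~\ref{Bulk} and~\ref{Far} and by \eqref{cnt},
\[
M\,\PP(\tau_0=n')=\sum_{|w|\le Rc_n}\sum_{m=1}^M\EE\lambda(A_{m,w})\,g^D_{t_{n'-m}}(0,w)
+O(\eps_R)+o(1).
\]
In the sum on the right $n'$ enters only through the time argument of $g^D$. By
Lemma~\ref{Bulk} we conclude that, uniformly in $z$, we have $n\PP(\tau_z=n)\le C$ and
\[
\max_{n\le n'\le(1+\eta)n}n\,|\PP(\tau_z=n')-\PP(\tau_z=n)|\le\omega_2(\eta)+o(1),
\qquad\omega_2(0+)=0 .
\]
Averaging over $n'$ and using \eqref{ip}, we obtain
\begin{equation}\label{win}
\bigl|n\PP(\tau_z=n)-\eta^{-1}\PP(t_n<T_z\le(1+\eta)t_n)\bigr|\le\omega_2(\eta)+o(1).
\end{equation}

Take $D=c_n\Omega$ and $z=c_nv$ in \eqref{win}. It follows that
$\eta^{-1}\PP(1<T_v\le1+\eta)$ converges as $\eta\to0$, uniformly in $\Omega\in\DD(\ell)$ and $v$.
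By scaling and Lemma~\ref{Graze}, $T_v$ therefore has a density $\psi_v(t)$ on $(0,\infty)$.
This density is bounded and equicontinuous in $(v,t)$ for $t$ in compact sets.
Returning to \eqref{win}, we see that
\[
n\PP(\tau_z=n)=t_n\psi_z(t_n)+o(1)\quad\text{uniformly in }z\in\RR^d .
\]
Finally, let $x$ be free and $m=[n/3]$. By the Markov property and Theorem~\ref{Cond},
\[
\frac{n\PP(\tau_x=n)}{q_m(x)}
=\EE\bigl[t_n\psi_{x+S_m}(t_n-t_m)\,\big|\,\tau_x>m\bigr]+o(1)
=\frac{t_n\psi_x(t_n)}{\PP(T_x>t_m)}+o(1).
\]
Together with \eqref{rat} this proves Theorem~\ref{Exit}.

\section{Random walks in cones}

\subsection{Proof of Corollary \ref{Cone}}
Here $D+K\subset D$ for some $K\in\KK$. So $D$ is connected, and $q_N(w)\le q_N(w')$ when
$w'-w\in K$. Let $x=o(c_n)$ be free. By Theorem~\ref{Cond}, \eqref{mod} and \eqref{loc}, the
law of $(x+S_n)/c_n$ given $\tau_x>n$ converges to a law which does not depend on the
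choice of $x$. This law is absolutely continuous. Indeed, by \eqref{db} the conditional
law of $S_n$ is at most $C$ times the convolution of a probability measure with the law
of $S_{[n/2]}$.

Let $N=N(n)\ge2n$ be arbitrary, and put
\[
\varphi_n(w):=q_{N-n}(c_nw)\,q_n(x_0)/q_N(x_0).
\]
By \eqref{gw}, $\varphi_n(w)\le C(1+|w|)^{p_1}$. The expectation of $\varphi_n((x_0+S_n)/c_n)$ given
$\tau_{x_0}>n$ equals $1$. By Lemma~\ref{Helly} and \eqref{loc}, the same expectation with $x$
in place of $x_0$ tends to $1$. In other words,
\[
\frac{q_N(x)}{q_N(x_0)}=(1+o(1))\,\frac{q_n(x)}{q_n(x_0)}
\]
uniformly in $N\ge2n$ and free $x=o(c_n)$. For fixed $x$ this shows that
$V(x):=\lim_Nq_N(x)/q_N(x_0)$ exists in $(0,\infty)$. Letting $N\to\infty$ then gives the first
claim, and $\hat V$ is obtained in the same way. The second claim follows from
Theorems~\ref{Gned} and~\ref{Dens}.

By the Markov property at time $1/3$ and \eqref{mod}, the ratio $\psi_v(1)/\PP(T_v>1)$ has a
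limit $\beta$ as $v\to0$. Theorem~\ref{Exit} now gives $n\PP(\tau_x=n)/q_n(x)\to\beta$, and this
implies regular variation.

\subsection{Proof of Theorem \ref{Ratio}}
We exchange patterns, as in the ratio theorems of Chung and Erd\H{o}s \cite{CE} and
Kesten \cite{Ke}.

\begin{lemma}\label{Pat}
For $u\in\Gamma$, $j\in\ZZ$ and $\eps>0$ there are $c>0$ and $n_0$ such that
\[
p_{n+j}(x+u,y)\ge(1-\eps)p_n(x,y)-e^{-cn}\qquad\text{for all }x,y\in\Gamma,\ n\ge n_0 .
\]
\end{lemma}

\begin{proof}
Choose a sequence $A$ of $L$ steps leading from $0$ to $0$ within $\Gamma$, and a sequence
$B$ of $L+j$ steps leading from $u$ to $0$ within $\Gamma$. We can do this so that their
probabilities $\pi_A,\pi_B$ are positive. Put $M=[n/L]$. Let $N_A$ and $N_B$ count the indices
$0\le i<M$ for which the steps following time $iL$ form $A$ and $B$, respectively.

Take a path of length $n$ from $x$ to $y$ in $\Gamma$ in which $A$ follows time $iL$. Replace
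this $A$ by $B$ and start from $x+u$. Since $\Gamma+\Gamma\subset\Gamma$, we get a path of length
$n+j$ from $x+u$ to $y$ in $\Gamma$. For each $i$ this map is injective and multiplies
probabilities by $\pi_B/\pi_A$. Hence
\[
\EE\Bigl[\frac{N_A}{M\pi_A};\,x+S_n=y,\ \tau_x>n\Bigr]\le
\EE\Bigl[\frac{N_B}{M\pi_B};\,x+u+S_{n+j}=y,\ \tau_{x+u}>n+j\Bigr].
\]
Both fractions are bounded and have mean $1$. The summands of $N_A$ and $N_B$ have a
bounded range of dependence. By Hoeffding's inequality the fractions are within
$\eps/2$ of $1$ outside an event of exponentially small probability.
\end{proof}

Put $h_n(x):=p_n(x,y_n)/p_n(0,y_n)$, and $h_n:=0$ outside $\Gamma$. Lemma~\ref{Pat} with $u=0$
gives $p_{n+k}(0,y_n)\sim p_n(0,y_n)$ for fixed $k$. Since
$p_{n+k}(0,y)\ge p_k(0,x)p_n(x,y)$, the sequence $h_n(x)$ is bounded for each $x$. Let $h$
be a subsequential pointwise limit. We have to show that $h=H$.

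By Lemma~\ref{Pat}, for each $u\in\Gamma$,
\begin{equation}\label{mn}
h_n(z+u)\ge(1-o(1))h_n(z)-o(1)\quad\text{uniformly in }z\in\ZZ^d .
\end{equation}
The same lemma gives $\EE h_n(x+X)=p_{n+1}(x,y_n)/p_n(0,y_n)\to h(x)$ for $x\in\Gamma$. Hence
\[
k(x):=h(x)-\EE h(x+X)=\lim_{R\to\infty}\lim_n\EE[h_n(x+X);|X|>R]\ge0 .
\]
By \eqref{mn}, $h(x+u)\ge h(x)$ and $k(x+u)\ge k(x)$ for all $x,u\in\Gamma$. Therefore
\[
h(x)\ge\sum_{i\ge0}\EE[k(x+S_i);\tau_x>i]\ge k(x)\sum_{i\ge0}\PP(\tau_0>i).
\]
As $\EE\tau_0=\infty$, we get $k=0$. So $h$ is harmonic for the killed walk.

The identification of $h$ follows \cite{IR}. By optional stopping,
\[
h(x)=\EE[h(x+S_n);\tau_0>n]+\EE[h(x+S_{\tau_0});\tau_0\le n].
\]
The first term is at least $\EE[h(S_n);\tau_0>n]=h(0)=1$. Thus $h(x)\ge1+\EE h(x+\chi_1)$,
and iteration yields $h\ge H$. By \cite[Theorem 2]{IR}, if $\EE\tau_0=\infty$ then $H$ is
harmonic for the killed walk and $H(0)=1$. So $h-H$ is a non-negative harmonic function
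vanishing at $0$. By irreducibility $h=H$.

It remains to prove the last statement. Given $m$, we have $p_m(x,x)\ge\PP(S_m=0)/2$ for
$x$ deep enough in $\Gamma$. Together with irreducibility, aperiodicity and the assumption
on $\PP(S_n=0)$, this gives $p_n(x,y)=e^{-o(n)}$ for all $x,y\in\Gamma$. Now apply the first
statement to $S$, and then to $-S$, using $p_n(0,y)=\hat p_n(y,0)$.

\section{Discussion and concluding remarks}

In \cite{DW} and \cite{CDPW} one first constructs a harmonic function of the walk by
correcting that of the limit process. This requires quantitative closeness of the two
laws. Here the order is reversed. Lemma~\ref{Osc} shows directly that the conditioned
walk forgets its starting point, and the function $V$ appears only at the end. This is
why the whole domain of attraction is covered. It is also why we obtain no rate of
convergence.

Some condition like (M) is needed. Let $\alpha=2$, let $D$ be a convex cone, and suppose
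that $\PP(T_e>t)$ is of order $t^{-p/2}$ with $p>2$. The conclusion of Theorem~\ref{Cond}
implies $q_n(x)=n^{-p/2+o(1)}$ for fixed $x$. On the other hand, if
$\PP(X\in se+D)\ge cs^{-r}$ for large $s$, with $2<r<p$, then one large first step gives
$q_n(x)\ge cn^{-r/2}$. For $\alpha<2$ our results do not cover domains in which (D2) fails
for every $p<\alpha$. By Proposition~\ref{Ex}, for a bounded Lipschitz domain this can
happen only if the boundary is not $C^1$ and the spectral measure does not have full
support.

Shifted lattices are excluded from Theorem~\ref{Exit} because
$n\PP(\tau_x=n)/q_n(x)$ may then oscillate, already on the half-line \cite{VW}. Finally,
the condition $\EE\tau_0=\infty$ cannot be dropped from Theorem~\ref{Ratio}. For bounded
steps every limit $h$ in the proof is harmonic, whereas $H$ is not harmonic when
$\EE\tau_0<\infty$, see \cite[Theorem 2]{IR}.

\begin{thebibliography}{99}
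\bibitem{AG} de Acosta, A. and Gin\'e, E. Convergence of moments and related functionals
in the general central limit theorem in Banach spaces. \emph{Z. Wahrsch. Verw. Gebiete}
48 (1979).
\bibitem{ABR} Armstrong, G., Bogdan, K. and Rutkowski, A. Caloric functions and boundary
regularity for the fractional Laplacian in Lipschitz open sets. arXiv:2403.03840.
\bibitem{Be} Bertoin, J. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Bo} Bogdan, K. The boundary Harnack principle for the fractional Laplacian.
\emph{Studia Math.} 123 (1997).
\bibitem{BGR} Bogdan, K., Grzywny, T. and Ryznar, M. Heat kernel estimates for the
fractional Laplacian with Dirichlet conditions. \emph{Ann. Probab.} 38 (2010).
\bibitem{CE} Chung, K.L. and Erd\H{o}s, P. Probability limit theorems assuming only the
first moment. \emph{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{CDPW} Cygan, W., Denisov, D., Palmowski, Z. and Wachtel, V. Stable random walks
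in cones. arXiv:2409.18200.
\bibitem{DW} Denisov, D. and Wachtel, V. Random walks in cones. \emph{Ann. Probab.} 43
(2015).
\bibitem{DW24} Denisov, D. and Wachtel, V. Green function for an asymptotically stable
random walk in a half space. \emph{J. Theoret. Probab.} 37 (2024).
\bibitem{Do} Doney, R.A. Local behaviour of first passage probabilities.
\emph{Probab. Theory Related Fields} 152 (2012).
\bibitem{GX} Grama, I. and Xiao, H. Local limit theorems for conditioned random walks by
the heat kernel approximation. arXiv:2509.14009.
\bibitem{IR} Ignatiouk-Robert, I. Harmonic functions of random walks in a semigroup via
ladder heights. \emph{J. Theoret. Probab.} 34 (2021); arXiv:1803.05682.
\bibitem{Ke} Kesten, H. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4
(1963).
\bibitem{La} Lawler, G.F. Hausdorff dimension of cut points for Brownian motion.
\emph{Electron. J. Probab.} 1 (1996).
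\bibitem{Le} Le\.zaj, \L. Non-symmetric stable processes: Dirichlet heat kernel, Martin
kernel and Yaglom limit. arXiv:2310.08570.
\bibitem{PPD} Pham, T.D.C., Peign\'e, M. and Doan, T.S. A local limit theorem for
nonlattice multidimensional random walks in cones. arXiv:2603.26228.
\bibitem{RT} Raschel, K. and Tarrago, P. Boundary behavior for random walks in cones.
arXiv:1803.09253.
\bibitem{Rv} Rva\v{c}eva, E.L. On domains of attraction of multi-dimensional
distributions. \emph{Select. Transl. Math. Statist. Probab.} 2 (1962).
\bibitem{Si} Simon, T. Sur les petites d\'eviations d'un processus de L\'evy.
\emph{Potential Anal.} 14 (2001).
\bibitem{St} Stone, C. A local limit theorem for nonlattice multi-dimensional
distribution functions. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{Va} Varopoulos, N.Th. Gaussian estimates in Lipschitz domains.
\emph{Canad. J. Math.} 55 (2003).
\bibitem{VW} Vatutin, V.A. and Wachtel, V. Local probabilities for random walks
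conditioned to stay positive. \emph{Probab. Theory Related Fields} 143 (2009).
\end{thebibliography}

\end{document}
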